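# Vertex operator algebras and Lie conformal algebras with one generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least number of generators of a finitely generated vertex operator algebra $V$ that is simple, or of CFT type, or of nonzero central charge. For every sufficiently large $h$, a generic vector of weight $h$ generates $V$ on its own. In particular, a simple rational vertex operator algebra has one homogeneous generator, which sharpens a theorem of Dong and Zhang. Without any grading, we prove that finitely generated simple noncommutative vertex algebras and finitely generated perfect Lie conformal algebras are generated by one element. The same method gives a Lie conformal algebra with one generator and one defining relation whose word problem is unsolvable. Thus Shirshov's theorem on one-relator Lie algebras has no conformal analogue.

## 1. Introduction

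Finite generation is the weakest of the usual finiteness conditions on a vertex operator algebra $V$. Dong and Griess [DG2] showed that it makes $\mathrm{Aut}(V)$ an algebraic group. Dong and Zhang [DZ] showed that it holds whenever the conformal vector $\omega$ is algebraic in Zhu's algebra, and hence whenever $V$ is rational. Their theorem gives no bound on the number of generators. Small generating sets are known for particular families. For example, the $\mathfrak{sl}_2$ parafermion algebras are generated by $\omega$ and a vector of weight $3$ [DLWY].

In Lie theory there is a uniform answer: every finite-dimensional semisimple complex Lie algebra is generated by two elements [Ku]. To our knowledge, no uniform bound has been given for vertex operator algebras, even for rational $C_2$-cofinite ones. In this paper we prove that the bound is one, with $\omega$ not counted as given.

More precisely, suppose that $V$ is generated by finitely many homogeneous vectors of nonzero weight. Then for all large $h$, the vectors of $V_h$ that generate $V$ form a nonempty Zariski open set (Theorem 3.6). The hypothesis is necessary, and it holds for every finitely generated $V$ that is simple, or of CFT type, or of nonzero central charge. If the weights are nonnegative and the central charge is not that of a minimal model, the generator can be taken quasi-primary (Theorem 3.8). It cannot always be taken primary.

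For algebras without a Virasoro element we use a different argument, in which several elements are combined into one by means of polynomials in the translation operator. It shows that one generator suffices for all finitely generated simple noncommutative vertex algebras and all finitely generated perfect Lie conformal algebras (Theorem 4.3).

This argument applies to relations as well. Shirshov [Sh] proved that one-relator Lie algebras have solvable word problem and satisfy the Freiheitssatz. Finitely presented Lie algebras [Bo] and finitely presented associative conformal algebras [BFK] can have unsolvable word problem. We show that both of Shirshov's theorems fail for Lie conformal algebras, and that one generator and one relation already suffice for unsolvability (Theorem 5.2 and Remark 5.3).

Throughout, generation allows all products $a_{(n)}b$ with $n\in\mathbb Z$ (with $n\ge0$ for Lie conformal algebras). It should not be confused with strong generation. Whether rationality implies finite *strong* generation is the remaining case of Zhu's conjecture after [DGRZ], and we do not settle it.

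The sections are arranged as follows. Section 2 produces cyclic vectors of large weight in Virasoro modules. Section 3 treats vertex operator algebras, and Section 4 treats simple vertex algebras and Lie conformal algebras. Section 5 deals with one defining relation.

## 2. Cyclic vectors in Virasoro modules

In this section we show that a finitely generated Virasoro module is generated by one vector of large weight, even when finitely many linear conditions are imposed on that vector.

We work over $\mathbb C$ and fix $c\in\mathbb C$. In this section a *module* is a module of central charge $c$ for the Virasoro algebra that is a direct sum $M=\bigoplus_{h\in\mathbb Z}M_h$ of finite-dimensional $L(0)$-eigenspaces, with $M_h=0$ for $h\ll0$. The simple modules are the modules $L(c,\lambda)$ of lowest weight $\lambda\in\mathbb Z$. Only $L(0,0)=\mathbb C$ is called trivial. We set
$$Q_h(M)=M_h\cap\ker L(1).$$

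**Lemma 2.1.** *Let $M$ be a module, let $\mu<\mu'$ be nonzero integers, and put $d=\mu'-\mu$. For all large $k$, the map*
$$A_k:M_\mu\oplus M_{\mu'}\to M_{\mu+k},\qquad A_k(w,w')=L(-k)w+L(d-k)w',$$
*is injective.*

**Proof.** Let $J=\mathbb Z\setminus\{0,-d\}$ and fix $j\in J$. For large $k$, the operator $L(k+j)$ kills $M_\mu$ and $M_{\mu'}$, so
$$L(k+j)A_k(w,w')=(2k+j)L(j)w+(2k+j-d)L(j+d)w'.\tag{2.1}$$

Suppose that $A_k$ has a nonzero kernel for infinitely many $k$. Choose unit vectors in these kernels and pass to a convergent subsequence, with limit $(w,w')\ne0$. Dividing (2.1) by $2k$ and taking the limit gives
$$L(j)w+L(j+d)w'=0\qquad(j\in J).\tag{2.2}$$
Taking $j=-k$, we see that $A_k(w,w')=0$ for all $k>d$. Hence the right side of (2.1) vanishes for large $k$. Comparison with (2.2) gives $L(j+d)w'=0$ and $L(j)w=0$ for all $j\in J$.

If a vector $u$ of weight $\nu$ is killed by $L(i)$ and $L(-i)$ for all large $i$, then
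$$\Big(2i\nu+\frac{c}{12}(i^3-i)\Big)u=0$$
for all large $i$, and so $\nu u=0$. As $\mu$ and $\mu'$ are nonzero, we get $w=w'=0$, a contradiction. $\square$

**Corollary 2.2.** *If $L$ is a nontrivial simple module, then $\dim L_h\to\infty$ as $h\to\infty$.*

**Proof.** Since $L$ is nontrivial, $L_\mu\ne0$ for some $\mu\ne0$. By Lemma 2.1, $\dim L_h\ge1$ for all large $h$. If $\dim L_h\ge D$ for all large $h$, then Lemma 2.1 applied to two large weights gives $\dim L_h\ge2D$ for all large $h$. $\square$

We need the same statement for quasi-primary vectors. Call $c$ *minimal* if $c=1-6(p-q)^2/pq$ for coprime integers $p,q\ge2$. Note that $0$ is minimal and that no real $c\ge1$ is minimal.

**Lemma 2.3.** *Let $M$ be a module with nonnegative weights.*

(a) *For $h\ge2$, the operator $L(-1)$ is injective on $M_{h-1}$ and $M_h=Q_h(M)\oplus L(-1)M_{h-1}$. Consequently a surjection $M\to M'$ of modules maps $Q_h(M)$ onto $Q_h(M')$.*

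(b) *If $M$ is simple and $c$ is not minimal, then $\dim Q_h(M)\to\infty$.*

**Proof.** On $M_n$ we have $L(1)L(-1)=L(-1)L(1)+2n$. The nonzero eigenvalues of $L(-1)L(1)$ on $M_n$ are eigenvalues of $L(1)L(-1)$ on $M_{n-1}$. By induction, the eigenvalues of $L(1)L(-1)$ on $M_n$ are real and at least $2n$. This operator is therefore invertible on $M_{h-1}$ for $h\ge2$, which proves (a).

For (b) we use two known facts. First, for $c$ not minimal, the character of $L(c,\lambda)$ is $t^\lambda P(t)/\prod_{n\ge1}(1-t^n)$ for a nonzero polynomial $P$ [FF]. Second, for fixed $k$, the $k$-th backward difference of the partition function $p(n)$ is asymptotic to $(\pi/\sqrt{6n})^kp(n)$ (see [O]).

Write $(1-t)P(t)=(1-t)^kR(t)$ with $R(1)\ne0$. By (a) and $p(n-1)\sim p(n)$,
$$\dim Q_{\lambda+n}(M)=\dim M_{\lambda+n}-\dim M_{\lambda+n-1}\sim R(1)\big(\pi/\sqrt{6n}\big)^kp(n).$$
The left side is nonnegative, so $R(1)>0$ and (b) follows. $\square$

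**Proposition 2.4.** *Let $M$ be a module generated by finitely many homogeneous vectors of nonzero weight, and let $e\in\mathbb N$.*

(a) *For all large $h$, every subspace of codimension at most $e$ in $M_h$ contains a vector that generates $M$.*

(b) *If the weights of $M$ are nonnegative and $c$ is not minimal, the same holds with $Q_h(M)$ in place of $M_h$.*

**Proof.** Let $L$ be a simple quotient of $M$. Some generator has nonzero image in $L$. Hence $L$ is nontrivial, and its lowest weight is at most the largest weight of a generator. So there are finitely many such $L$ up to isomorphism. For each of them, $m_L=\dim\mathrm{Hom}(M,L)$ is finite.

Every proper submodule of $M$ lies in a maximal one. Therefore $x\in M$ fails to generate $M$ exactly when $f(x)=0$ for some such $L$ and some nonzero $f\in\mathrm{Hom}(M,L)$.

By Corollary 2.2, for all large $h$ we have
$$\dim L_h\ge m_L+e\qquad\text{for every simple quotient }L.\tag{2.3}$$
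Let $E\subset M_h$ have codimension at most $e$. Each nonzero $f\in\mathrm{Hom}(M,L)$ is surjective, so $\dim f(E)\ge m_L$. Thus the variety
$$\{(x,[f])\in E\times\mathbb P\,\mathrm{Hom}(M,L)\mid f(x)=0\}$$
has dimension at most $(\dim E-m_L)+(m_L-1)<\dim E$. The projections of these finitely many varieties do not cover $E$, which proves (a).

The proof of (b) is the same, with Lemma 2.3 in place of Corollary 2.2. $\square$

## 3. One generator for a vertex operator algebra

In this section we pass from Virasoro modules to vertex operator algebras. The main step is to recover $\omega$ from the generator itself.

Our notation is that of [FHL] and [Ka]. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$, and $T$ is the translation operator. A vertex operator algebra $V=\bigoplus_{h\in\mathbb Z}V_h$ has finite-dimensional weight spaces, with $V_h=0$ for $h\ll0$, and $T=L(-1)$. It is of *CFT type* if its weights are nonnegative and $V_0=\mathbb C\mathbf 1$. We assume $\omega\ne0$.

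For $S\subset V$, let $\langle S\rangle$ be the smallest subspace that contains $S$ and $\mathbf 1$ and is closed under all products. It need not contain $\omega$.

The following observation is essentially due to D'Andrea [D]. We include the proof.

**Lemma 3.1.** *Let $V$ be any vertex algebra, $a\in V$ and $n_0\in\mathbb Z$. Then $I=\sum_{n\ge n_0}a_{(n)}V$ is stable under $b_{(k)}$ for all $b\in V$ and $k\in\mathbb Z$.*

**Proof.** Fix $b,v\in V$. By locality there is an $N$ such that
$$\sum_{i=0}^N(-1)^i\binom Ni\,[a_{(n+i)},b_{(k-i)}]\,v=0\qquad(n,k\in\mathbb Z).$$
So for $n\ge n_0$, the vector $b_{(k)}a_{(n)}v$ is congruent modulo $I$ to a combination of the vectors $b_{(k-i)}a_{(n+i)}v$ with $i\ge1$. Since $a_{(n)}v=0$ for large $n$, descending induction on $n$ shows that it lies in $I$. $\square$

**Lemma 3.2.** *Let $V$ be a finitely generated vertex operator algebra that is simple, or of CFT type, or of nonzero central charge. Then $V$ is generated by finitely many homogeneous vectors of nonzero weight.*

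**Proof.** It is enough to show that $V_0$ lies in the subalgebra generated by the $V_h$ with $h\ne0$. This subalgebra contains $\omega$. The assertion is clear for $V$ of CFT type.

If $c\ne0$, use the identity $\frac c2\,b=L(2)L(-2)b-L(-2)L(2)b$ for $b\in V_0$.

If $V$ is simple, consider $\sum_{n\ge1}L(n)V$. It is an ideal by Lemma 3.1, and it contains $L(1)T\omega=4\omega$. So it equals $V$, and $V_0=\sum_{n\ge1}L(n)V_n$. $\square$

**Lemma 3.3.** *Let $V$ be a finitely generated vertex operator algebra. The tuples in $V_{h_1}\times\dots\times V_{h_r}$ that generate $V$ form a Zariski open set.*

**Proof.** Choose $K$ such that $V_{\le K}=\bigoplus_{n\le K}V_n$ generates $V$. A tuple generates $V$ if and only if the finite-dimensional space $V_{\le K}$ is spanned by iterated products of its entries and $\mathbf 1$. Each iterated product depends polynomially on the tuple, so this is an open condition. $\square$

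For $x,x'\in V_h$, put
$$B(x,x')=x_{(2h-3)}x'\in V_2.$$

**Proposition 3.4.** *Let $V$ be a finitely generated vertex operator algebra. Let $x_0\in\langle\omega\rangle\cap V_h$ satisfy $B(x_0,x_0)=\gamma\omega$ with $\gamma\ne0$. Suppose that $x'\in V_h$ satisfies*
$$\langle\omega,x'\rangle=V,\qquad B(x_0,x')+B(x',x_0)=0.\tag{3.1}$$
*Then $x_0+\epsilon x'$ generates $V$ for all but finitely many $\epsilon\in\mathbb C$.*

**Proof.** Write $x_0$ as a combination of weight-$h$ vectors $\omega_{(n_1)}\cdots\omega_{(n_r)}\mathbf 1$. Replacing $\omega$ by a variable $y\in V_2$ gives a polynomial map $\Phi:V_2\to V_h$ with $\Phi(\omega)=x_0$ and $\Phi(y)\in\langle y\rangle$.

Set $x(\epsilon)=x_0+\epsilon x'$. By (3.1),
$$y(\epsilon):=\gamma^{-1}B\big(x(\epsilon),x(\epsilon)\big)=\omega+\epsilon^2\gamma^{-1}B(x',x').$$
Hence $\Phi(y(\epsilon))\equiv x_0\pmod{\epsilon^2}$, and
$$z(\epsilon):=\epsilon^{-1}\big(x(\epsilon)-\Phi(y(\epsilon))\big)$$
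is a polynomial in $\epsilon$ with $z(0)=x'$.

The pair $(y(0),z(0))=(\omega,x')$ generates $V$. By Lemma 3.3, so does $(y(\epsilon),z(\epsilon))$ for all but finitely many $\epsilon$. For $\epsilon\ne0$, both entries of this pair lie in $\langle x(\epsilon)\rangle$. $\square$

It remains to find $x_0$.

**Lemma 3.5.** (a) *For $h\ge2$, the vector $x_0=T^{h-2}\omega$ satisfies $B(x_0,x_0)=\gamma\omega$ with $\gamma\ne0$.*

(b) *If $c$ is not minimal, then for all large $h$ there is an $x_0\in Q_h(\langle\omega\rangle)$ with the same property.*

**Proof.** (a) Put $k=h-2$. Then
$$(T^k\omega)_{(2k+1)}=(-1)^k\frac{(2k+1)!}{(k+1)!}\,L(k).$$
Move $L(k)$ past $T^k$ and use $L(1)\omega=0$, $TL(2)\omega=0$ and $L(n)\omega=0$ for $n\ge3$. This gives $L(k)T^k\omega=(k+1)!\,L(0)\omega$. Thus $\gamma=2(-1)^k(2k+1)!$.

(b) The simple quotient $L(c,0)$ of $\langle\omega\rangle$ carries a nondegenerate symmetric invariant bilinear form (see [FHL, Li]). For this form the decomposition in Lemma 2.3(a) is orthogonal. So for large $h$, Lemma 2.3 provides $x_0\in Q_h(\langle\omega\rangle)$ whose image $\bar x$ in $L(c,0)$ has $(\bar x,\bar x)\ne0$.

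The weight-two space of $\langle\omega\rangle$ is $\mathbb C\omega$, so $B(x_0,x_0)=\gamma\omega$ for some $\gamma$. Skew symmetry gives $\bar x_{(1)}\omega\equiv h\bar x$ modulo the image of $T$. By invariance of the form,
$$\gamma\,(\omega,\omega)=(\omega,\bar x_{(2h-3)}\bar x)=(-1)^h(\bar x_{(1)}\omega,\bar x)=(-1)^hh\,(\bar x,\bar x)\ne0.\qquad\square$$

We can now prove the main theorem of this section.

**Theorem 3.6.** *For a vertex operator algebra $V$, the following are equivalent.*

(i) *$V$ is generated by finitely many homogeneous vectors of nonzero weight.*

(ii) *For every sufficiently large $h$, the vectors $x\in V_h$ with $\langle x\rangle=V$ form a nonempty Zariski open subset of $V_h$.*

*In particular, (ii) holds for every finitely generated $V$ that is simple, or of CFT type, or of nonzero central charge.*

**Proof.** Clearly (ii) implies (i). Assume (i), and let $M\subset V$ be the Virasoro submodule generated by the given vectors. Take $x_0$ as in Lemma 3.5(a). The second condition in (3.1) defines a subspace of $M_h$ of codimension at most $\dim V_2$, and this bound does not depend on $h$.

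By Proposition 2.4(a), for all large $h$ this subspace contains a vector $x'$ that generates $M$ as a Virasoro module. Then $\langle\omega,x'\rangle$ contains $M$, and hence equals $V$. Proposition 3.4 now gives a generator of $V$ in $V_h$. Openness follows from Lemma 3.3, and the last assertion from Lemma 3.2. $\square$

By [DZ, Theorem 2], $V$ is finitely generated if $\omega$ is algebraic in Zhu's algebra, and in particular if $V$ is rational. Therefore:

**Corollary 3.7.** *Let $V$ be a rational vertex operator algebra that is simple or of CFT type. Then $V$ is generated by one homogeneous vector, of any prescribed sufficiently large weight.* $\square$

**Theorem 3.8.** *Let $V$ be a finitely generated vertex operator algebra with nonnegative weights, whose central charge is not minimal. For all large $h$, the quasi-primary vectors of weight $h$ that generate $V$ form a nonempty Zariski open subset of $Q_h(V)$.*

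**Proof.** Since $c\ne0$, Lemma 3.2 applies. Repeat the proof of Theorem 3.6, using Lemma 3.5(b) and Proposition 2.4(b). Both $x_0$ and $x'$ are then quasi-primary, and so is $x_0+\epsilon x'$. $\square$

**Remark 3.9.** Let $V$ be simple, unitary and finitely generated, with $c\ge1$. The Hermitian quasi-primary vectors of weight $h$ form a real form of $Q_h(V)$ (see [CKLW]), and a real form is Zariski dense. Hence $V$ is generated by a single Hermitian quasi-primary field.

**Remark 3.10.** Condition (i) does not follow from finite generation. Let $U$ be the universal Virasoro vertex operator algebra with $c=0$, and let $V=U\otimes\mathbb C[\epsilon]/(\epsilon^2)$. There is a surjective homomorphism $V\to\mathbb C[\epsilon]/(\epsilon^2)$ that kills every $V_h$ with $h\ne0$. So $V$ is not generated by vectors of nonzero weight.

**Remark 3.11.** In Theorem 3.8, "quasi-primary" cannot be replaced by "primary". Let $V=V_{\mathbb Z\alpha}$ with $(\alpha,\alpha)=2m$, where $m$ is not a square. By the decomposition of $V$ under the Virasoro algebra [DG1], a homogeneous primary vector either lies in the Heisenberg subalgebra or has the form $ae^{n\alpha}+be^{-n\alpha}$.

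In the first case it generates a proper subalgebra. In the second case, if $ab=0$, it generates only charges of one sign. If $ab\ne0$, it is fixed by an automorphism that lifts $\alpha\mapsto-\alpha$. So no homogeneous primary vector generates $V$.

## 4. Simple vertex algebras and Lie conformal algebras

In this section no grading and no Virasoro element are assumed.

Recall from [Ka] that a Lie conformal algebra is a $\mathbb C[T]$-module $R$ with a bracket
$$[a_\lambda b]=\sum_{n\ge0}\frac{\lambda^n}{n!}\,a_{(n)}b\in R[\lambda]$$
that satisfies skew symmetry, the Jacobi identity and
$$[f(T)a\,_\lambda\,g(T)b]=f(-\lambda)\,g(\lambda+T)\,[a_\lambda b]\qquad(f,g\in\mathbb C[T]).\tag{4.1}$$
Every vertex algebra is a Lie conformal algebra. We write $[R,R]$ for the span of all $a_{(n)}b$ with $n\ge0$. It is stable under $T$. We call $R$ *perfect* if $[R,R]=R$.

The next lemma is proved by the standard Wronskian argument for sums of powers of polynomials (cf. [NS]).

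**Lemma 4.1.** *Let $g_1,\dots,g_r\in\mathbb C[\lambda]$ be distinct monic polynomials of the same positive degree. Let $p_1,\dots,p_r\in\mathbb C[\lambda]$ have degree less than $N$. If $K>rN+r^3$ and $\sum_sp_sg_s^K=0$, then every $p_s$ is zero.*

**Proof.** Suppose not. Among the nonzero polynomials $F_s=p_sg_s^K$, choose a minimal linearly dependent family, say $F_1,\dots,F_n$ with $2\le n\le r$. After dividing by the $K$-th power of $\gcd(g_1,\dots,g_n)$, we may assume that $g_1,\dots,g_n$ have no common zero. They still have a common degree $e\ge1$, because they are distinct.

Any $n-1$ of the $F_s$ form a basis of the span of all $n$. So their Wronskians are nonzero scalar multiples of one nonzero polynomial $W$, and
$$\deg W\le(n-1)(Ke+N).$$

Let $z$ be a zero of $g_1\cdots g_n$. Choose $s$ with $g_s(z)\ne0$, and compute $W$ with $F_s$ omitted. This gives
$$\mathrm{ord}_zW\ge K\sum_{t=1}^n\mathrm{ord}_zg_t-n^2.$$
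Summing over the at most $ne$ such zeros, we obtain $\deg W\ge Kne-n^3e$. The two estimates give $K\le nN+n^3$, a contradiction. $\square$

**Proposition 4.2.** *Let $R$ be a Lie conformal algebra and $a_1,\dots,a_m\in R$. There is an $x\in\sum_i\mathbb Z[T]a_i$ such that the $\mathbb C[T]$-span of the elements $x_{(n)}x$, $n\ge0$, contains $(a_i)_{(n)}a_j$ for all $i,j$ and all $n\ge0$.*

**Proof.** Put $r=2m$, and let $b_1,\dots,b_r$ be a list in which each $a_i$ occurs twice. Choose $N$ larger than the degrees of all the $[b_s{}_\lambda b_t]$, and choose $K>r^2N+r^6$. Put $\alpha_s=2^s$ and
$$x=\sum_{s=1}^r(T-\alpha_s)^Kb_s.$$
By (4.1),
$$[x_\lambda x]=(-1)^K\sum_{s,t}(\lambda+\alpha_s)^K(\lambda+T-\alpha_t)^K\,[b_s{}_\lambda b_t].\tag{4.2}$$

Let $E$ be the $\mathbb C[T]$-span of the coefficients of all the $[b_s{}_\lambda b_t]$, and let $E'\subset E$ be the $\mathbb C[T]$-span of the coefficients of $[x_\lambda x]$. We must show that $E'=E$.

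If not, the finitely generated module $E/E'$ has a quotient $\mathbb C[T]/(T-\tau)$ for some $\tau\in\mathbb C$. So there is a nonzero linear map $\varphi:E\to\mathbb C$ with $\varphi(E')=0$ and $\varphi T=\tau\varphi$. Applying $\varphi$ to (4.2) gives
$$\sum_{s,t}p_{st}\,g_{st}^K=0,\qquad p_{st}=\varphi\big([b_s{}_\lambda b_t]\big),\qquad g_{st}=(\lambda+\alpha_s)(\lambda+\tau-\alpha_t).$$

Suppose that $g_{st}=g_{s't'}$ with $(s,t)\ne(s',t')$. Then $\alpha_s=\tau-\alpha_{t'}$ and $\alpha_{s'}=\tau-\alpha_t$, so $2^s+2^{t'}=2^{s'}+2^t$. This forces $s=t$ and $s'=t'$. Hence for $s\ne t$, the polynomial $g_{st}$ differs from all the others.

Collect the terms with equal $g_{st}$ and apply Lemma 4.1. We obtain $p_{st}=0$ whenever $s\ne t$. Every pair $(a_i,a_j)$ occurs as $(b_s,b_t)$ with $s\ne t$. So $\varphi$ vanishes on a set of generators of $E$, and therefore on $E$. This is a contradiction. $\square$

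**Theorem 4.3.** (a) *Every finitely generated perfect Lie conformal algebra is generated by one element. In particular, this holds for every finitely generated simple nonabelian one.*

(b) *Every finitely generated vertex algebra $V$ with $[V,V]=V$ is generated by one element. In particular, this holds for every finitely generated simple noncommutative vertex algebra.*

**Proof.** In either case, write each member of a finite generating set as a finite sum of products $a_{(n)}b$ with $n\ge0$. Apply Proposition 4.2 to the finitely many elements $a,b$ that occur. The subalgebra generated by the resulting $x$ contains the given generating set.

In a Lie conformal algebra, $[R,R]$ is an ideal. In a vertex algebra, $[V,V]$ is an ideal by Lemma 3.1 (see [D]). So the simple algebras in the statement are perfect. $\square$

**Remark 4.4.** Some hypothesis is needed. The commutative vertex algebra of differential polynomials in two indeterminates is not generated by one element. We do not know whether (b) extends to simple commutative vertex algebras.

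## 5. One defining relation

In this section we apply Lemma 4.1 to relations.

For a finite set $S$ and $N\in\mathbb N$, let $F(S;N)$ be the free Lie conformal algebra on $S$ with locality bound $N$ [R]. It is universal among Lie conformal algebras with a map from $S$ such that $a_{(n)}b=0$ for all $a,b\in S$ and $n\ge N$. As usual, the locality bound is part of the free algebra and is not counted among the relations.

A *one-relator* Lie conformal algebra is a quotient $F(S;N)/(\rho)$ by the ideal generated by one element. Its *word problem* asks whether a given expression in the generators, $T$ and the products, with rational coefficients, is zero.

**Proposition 5.1.** *Let $F$ be a finitely generated Lie conformal algebra and $R_1,\dots,R_l\in F$. For all large $K$, the element*
$$\rho=\sum_{s=1}^l(T-s)^KR_s$$
*has the property that every $R_s$ is central in $F/(\rho)$. Consequently, every finitely presented Lie conformal algebra is the quotient of a one-relator algebra by a central ideal.*

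**Proof.** Choose $N$ larger than the degree of $[R_s{}_\lambda y]$ for every $s$ and every $y$ in a finite generating set of $F$. Let $K>lN+l^3$. For such $y$, in $F/(\rho)$ we have
$$0=[\rho_\lambda y]=(-1)^K\sum_s(\lambda+s)^K[R_s{}_\lambda y].$$
Apply an arbitrary linear functional on $F/(\rho)$ and use Lemma 4.1. It follows that $[R_s{}_\lambda y]=0$ in $F/(\rho)$ for all $s$.

By (4.1) and the Jacobi identity, the elements $v$ with $[R_s{}_\lambda v]=0$ form a subalgebra. This subalgebra contains the generators, so $R_s$ is central. Finally, $\rho$ lies in the ideal generated by the $R_s$, which gives the last assertion. $\square$

**Theorem 5.2.** *There are $N\in\mathbb N$ and $\rho\in F(x;N)$, with rational coefficients, such that the Lie conformal algebra $F(x;N)/(\rho)$ has unsolvable word problem.*

**Proof.** By Bokut's theorem [Bo], there is a finitely presented Lie algebra
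$$\mathfrak g=\langle a_1,\dots,a_m\mid r_1,\dots,r_l\rangle$$
over $\mathbb Q$ with unsolvable word problem. Extension of scalars to $\mathbb C$ does not change which rational words vanish.

Let $A_1$ be the Weyl algebra, with $[\partial,t]=1$, and let $\mathfrak h=\mathfrak{gl}_2\big(U(\mathfrak g)\otimes A_1\big)$. Define a homomorphism $\iota:\mathfrak g\to\mathfrak h$ by $\iota(a)=aE_{11}$. The elements
$$\iota(a_i)=[\partial E_{11},\,a_it\,E_{11}],\qquad E_{12}=[E_{11},E_{12}]$$
are commutators in $\mathfrak h$.

Let $\mathrm{Cur}\,\mathfrak h=\mathbb C[T]\otimes\mathfrak h$ be the current algebra, in which $[a_\lambda b]=[a,b]$ for $a,b\in\mathfrak h$. By Proposition 4.2 there is an $X\in\mathrm{Cur}\,\mathfrak h$, defined over $\mathbb Q$, such that $E_{12}$ and all the $\iota(a_i)$ are $\mathbb C[T]$-combinations of the $X_{(n)}X$. All these elements are defined over $\mathbb Q$, so the coefficients can be taken in $\mathbb Q[T]$.

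Choose $N$ with $X_{(n)}X=0$ for $n\ge N$. Put $F=F(x;N)$, and let $\pi:F\to\mathrm{Cur}\,\mathfrak h$ be the homomorphism with $\pi(x)=X$. Fix $u_1,\dots,u_m,y\in F$, with rational coefficients, such that
$$\pi(u_i)=\iota(a_i),\qquad\pi(y)=E_{12}.$$
For a Lie word $w$ in the $a_i$, let $w(u)\in F$ be obtained by replacing each $a_i$ by $u_i$ and each bracket by the zeroth product. Then $\pi(w(u))=\iota(w)$.

Let $\rho$ be given by Proposition 5.1 for the elements $R_s=r_s(u)$, and put $Q=F/(\rho)$. We claim that
$$w=0\ \text{ in }\mathfrak g\quad\Longleftrightarrow\quad w(u)_{(0)}y=0\ \text{ in }Q.\tag{5.1}$$

The Jacobi identity gives $(v_{(0)}v')_{(0)}=[v_{(0)},v'_{(0)}]$ as operators on $Q$. Since $r_s(u)$ is central in $Q$, we have $r_s(u)_{(0)}=0$. Hence $a_i\mapsto(u_i)_{(0)}$ defines a homomorphism $\mathfrak g\to\mathfrak{gl}(Q)$, and it sends $w$ to $w(u)_{(0)}$. This proves the implication from left to right.

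Conversely, $\pi(R_s)=\iota(r_s)=0$ for all $s$. So $\pi(\rho)=0$, and $\pi$ factors through $Q$. We have
$$\pi\big(w(u)_{(0)}y\big)=[wE_{11},E_{12}]=wE_{12}.$$
By the Poincaré–Birkhoff–Witt theorem, this is nonzero whenever $w\ne0$ in $\mathfrak g$. This proves (5.1).

The expression $w(u)_{(0)}y$ is computable from $w$. So a solution of the word problem for $Q$ would solve the word problem for $\mathfrak g$. $\square$

**Remark 5.3.** The Freiheitssatz fails as well. In $F(a,b,y;1)$, take
$$\rho=(T-1)^K(a_{(0)}b)+(T-2)^Ky$$
with $K$ large. This element does not lie in the subalgebra generated by $a$ and $b$, as one sees by sending $a,b$ to $0$ and $y$ to $1$ in the abelian algebra $\mathbb C[T]$.

By Proposition 5.1, $(a_{(0)}b)_{(0)}a=0$ in the quotient by $(\rho)$. But this element is nonzero in $F(a,b;1)$: the homomorphism to $\mathrm{Cur}\,\mathfrak{sl}_2$ with $a\mapsto h$ and $b\mapsto e$ sends it to $-4e$. Hence $F(a,b;1)$ does not embed in $F(a,b,y;1)/(\rho)$ by the natural map.
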